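\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Toward a Conjecture of Dobbertin: In Prime Degree, All but Boundedly Many Three-Valued Decimations Are of Gold or Kasami Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\section*{Abstract}
We consider the decimations that give a three-valued cross-correlation between binary maximal linear sequences of period $2^m-1$, with $m$ prime. We prove that, apart from a bounded number of equivalence classes, they are those of Gold and Kasami. For large $m$ the others come from finitely many fixed algebraic numbers, as the Welch and Niho decimations do, and the three values are always $-1$ and $-1\pm2^{(m+1)/2}$.

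\section{Introduction}

Let $q=2^m$ and $N=q-1$, let $\alpha$ be a primitive element of $F=\GF(q)$, and let $\Tr$ be the absolute trace of $F$.
Up to a shift, every binary maximal linear sequence of period $N$ is $\{\Tr(\alpha^{di})\}_{i\in\Z}$ for some unit $d$ of $\Z/N\Z$, called a {\it decimation}.
Its cross-correlation with $\{\Tr(\alpha^i)\}$ is
$$C_d(t)=\sum_{x\in F^*}(-1)^{\Tr(x^d+\alpha^{-t}x)}.$$
The decimations $2^id^{\pm1}$ give the same values as $d$ and are said to be {\it equivalent} to it.
Unless $d$ is equivalent to $1$, at least three values occur \cite{Helleseth}, and we call $d$ {\it three-valued} if exactly three do.
Finding all such $d$ is a basic problem of the subject.
For prime $m$, the known examples are the following.

\begin{theorem}[See \cite{Gold,Kasami,CCD,HX}]\label{Known}
For odd $m\geq5$, each of these decimations gives exactly the values $-1$ and $-1\pm2^{(m+1)/2}$:
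\begin{enumerate}[(a)]
\item $2^i+1$ with $\gcd(i,m)=1$ (Gold),
\item $2^{2i}-2^i+1$ with $\gcd(i,m)=1$ (Kasami),
\item $2^i+3$ with $2i\equiv-1\pmod m$ (Welch),
\item $2^{2i}+2^i-1$ with $4i\equiv-1\pmod m$ (Niho).
\end{enumerate}
\end{theorem}

A decimation with these particular values is called {\it almost bent}.
Dobbertin conjectured that the list contains every almost bent decimation up to equivalence, and Leander and Langevin \cite{LL} checked this for $m\leq33$.
For prime $m$, the list is expected to be complete whatever the three values are.

\begin{conjecture}[Cf.~Dobbertin \cite{Dobbertin}; Helleseth and Li \cite{HL}, Open Problem 2]\label{Conj}
If $m$ is prime, every three-valued decimation is equivalent to one of the forms (a)--(d).
\end{conjecture}

On the values of an arbitrary three-valued decimation, Katz proved the following.

\begin{theorem}[Katz \cite{Katz11,Katz15}]\label{KatzTheorem}
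If $d$ is three-valued, then the values of $1+C_d$ are $0$, $A$, and $B$, where $A>0>B$ and both $A$ and $B$ have $2$-adic valuation greater than $m/2$.
\end{theorem}

In every known example $A=-B$ (see \cite{AKL}), but this has not been proved in general.
The closest earlier classification theorems keep the exponent fixed while $m$ grows.
Hernando and McGuire \cite{HM} showed that a fixed odd positive integer that is almost bent, or merely almost perfect nonlinear, for infinitely many $m$ is a Gold or Kasami number.
N.~Katz and Tiep \cite{KT} classified the fixed binomials whose exponential sums have finite monodromy.
Here we allow $d$ to depend on $m$ in any way at all.

Observe that the Welch and Niho decimations may be written $2^{-1/2}+3$ and $2^{-1/2}+2^{-1/4}-1$, with exponents read modulo $m$.
In the same way, any $\delta\in\Q(2^{1/k})$ has a {\it reduction} in $\Z/N\Z$ for all large primes $m$.
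Denominators cause no trouble, because every prime factor of $N$ is $1$ modulo $2m$.
Our main result proves Conjecture \ref{Conj} for large $m$ up to finitely many further families of this kind.

\begin{theorem}\label{Main}
There are a positive integer $k$ and a finite set $\mathcal E\subset\Q(2^{1/k})$ such that, for every sufficiently large prime $m$, each three-valued decimation is equivalent to a Gold decimation, a Kasami decimation, or the reduction of a member of $\mathcal E$.
\end{theorem}

So the number of classes missing from Conjecture \ref{Conj} is bounded independently of $m$, and there are at most $m+O(1)$ three-valued classes in all.
The values can be determined with no exceptional families.

\begin{theorem}\label{Values}
For every sufficiently large prime $m$, each three-valued decimation is almost bent.
\end{theorem}

We reach Theorem \ref{Main} through two weaker statements.
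For $x\in\Z/N\Z$, let $\|x\|$ be the least number of terms $\pm2^i$ with sum $x$.

\begin{theorem}\label{Short}
There is a constant $c$ such that, for $m$ prime and $d$ three-valued, we have $dr=s$ for some nonzero $r,s\in\Z/N\Z$ with $\|r\|+\|s\|\leq c$.
\end{theorem}

\begin{theorem}\label{Quadratic}
There are a positive integer $k$ and a finite subset of $\Q(2^{1/k})$ such that, for every sufficiently large prime $m$, each three-valued decimation is equivalent to some $(2^a+1)/(2^b+1)$ or to the reduction of a member of that subset.
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{Conj} itself.
The proofs use compactness, so they neither identify $\mathcal E$ nor say how large $m$ must be, and they do not cover composite $m$.
\end{remark}

\begin{remark}
Several ideas are borrowed.
Studying cross-correlation through binary weights is the method of \cite{CCD,HX,LL}.
The biased choice in Section \ref{SecShort} is in the spirit of \cite{Barak}.
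In Section \ref{SecMain}, the use of a root of the Frobenius map recalls the treatment of Suzuki and Ree groups in \cite{DL}, and deducing irreducibility from singularities follows \cite{JMW,HM}.
A different estimate of Lang--Weil type for equations involving a field automorphism appears in \cite{HHYZ}.
\end{remark}

\section{Proof of Theorem \ref{Short}}\label{SecShort}

Throughout the paper, $m$ is an odd prime and $d$ is three-valued.
Put
$$W(a)=\sum_{x\in F}(-1)^{\Tr(x^d+ax)},\qquad V_u=|\{x\in F\colon x^d+(1+x)^d=u^d\}|$$
for $a,u\in F^*$, and let $P_n=\sum_aW(a)^n$.
The values of $W$ are the numbers $0,A,B$ of Theorem \ref{KatzTheorem}.
The $V_u$ are even and have sum $q$.

\begin{proposition}[Katz \cite{Katz15}, Corollary 2.6, Lemmas 4.2--4.4]\label{Moments}
We have
\begin{enumerate}[(a)]
\item $P_1=q$, $P_2=q^2$, $P_3=q^2V_1$, and $P_4=q^2\sum_uV_u^2$,
\item $V_1=A+B-AB/q$,
\item $\sum_{u\neq1}V_u^2=(-AB/q)\sum_{u\neq1}V_u>0$, and
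\item the odd part of $A-B$ divides $V_u$ for each $u\neq1$.
\end{enumerate}
\end{proposition}

Let $w(x)$ be the binary weight of the least nonnegative residue of $x\in\Z/N\Z$.
By Stickelberger's theorem, the least $2$-adic valuation of a value of $W$ is $\min_{j\neq0}(w(j)+w(-dj))$; see \cite[Proposition 4.1]{KL}.
Since $w(-x)=m-w(x)$ for $x\neq0$, Theorem \ref{KatzTheorem} gives
\begin{equation}\label{Weight}
|w(dj)-w(j)|\leq m/2\qquad\text{for all $j\in\Z/N\Z$.}
\end{equation}

Let $U$ be the group of the $m$ powers of $2$ in $\Z/N\Z$, which we use to index digit positions.
A sum of two elements of $U$ determines its summands up to order.
With $e(x)=\exp(2\pi ix/N)$, and braces denoting fractional parts, we have $w(x)=\sum_{u\in U}\{ux/N\}$ and
\begin{equation}\label{Norms}
\sum_{u\in U}|1-e(ux)|^2\geq2\|x\|,\qquad\sum_{u\in U}|1-e(ux)|\leq2\pi\|x\|.
\end{equation}
Indeed, the cyclic digit string of $x$ changes value at least $\|x\|$ times, and each change gives a $u$ with $1/4\leq\{ux/N\}\leq3/4$.
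The second inequality reduces by subadditivity to the case $x=1$.

Let $j_\epsilon=\sum_{u\in U}n_uu$, where the $n_u$ are independent Poisson variables of mean $\epsilon$.
Then $\E w(j_\epsilon)\leq\epsilon m$, and \eqref{Norms} gives
\begin{equation}\label{Poisson}
|\E e(xj_\epsilon)|\leq\exp(-\epsilon\|x\|),\qquad|1-\E e(xj_\epsilon)|\leq2\pi\epsilon\|x\|.
\end{equation}

Suppose that Theorem \ref{Short} fails, so that $\min_{v\neq0}(\|v\|+\|dv\|)\to\infty$ along some sequence of pairs $(m,d)$.
Among the nonzero $r$ with $\|dr\|\geq\|r\|^3$, which include $r=1$, choose one that minimizes $\|dr\|$.
Put $s=dr$ and $K=\|s\|$.
Then $K\leq\|d\|\leq m$ and $K\to\infty$.

\begin{lemma}\label{Scale}
Fix $c$. For large $m$, we have $\|dv\|\geq K$ if $0<\|v\|\leq c$, and also if $v$ is an integer with $0<|v|\leq2K$.
\end{lemma}
\begin{proof}
In the first case $\|dv\|\geq c^3$ eventually, and minimality applies.
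For the second, suppose that $\|dv\|<K$, where we may take $v$ odd and greater than $1$.
By minimality, $\|dv\|<\|v\|^3=O(\log^3K)$.
Since $v\leq2m$, it is prime to $N$.
So there are integers $c_0,\ldots,c_m$ in $[0,v)$ with $2c_{i+1}\equiv c_i$ and $c_m-c_0\equiv1\pmod v$.
Put $r_i=2^ic_i-c_0$, so that $\|r_i\|=O(\log K)$.
In $\Z/N\Z$ we have $r_0=0$, $r_m\in\{1,1-v\}$, and $r_{i+1}-r_i\in\{0,2^iv\}$.
Thus $\|dr_i\|$ moves from $0$ to at least $K-\|dv\|$ in steps of size at most $\|dv\|$.
Some $r_i$ therefore has $K/2\leq\|dr_i\|<K$, against minimality.
\end{proof}

We now construct a random $j$ that violates \eqref{Weight}.
The plan is to scramble $dj$ cheaply, and then to add shifts of $s$ where they are likely to raise its weight.
By \cite{Vaaler}, there is a real trigonometric polynomial $\sum_{|l|\leq K}c_le(lx)\leq\{x/N\}-1/2$ with $c_0=O(1/K)$ and $c_l=-1/(2\pi il)+O(1/K)$ for $l\neq0$.
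Hence
$$G(x)=\sum_{a\in U}\sum_{|l|\leq K}c_le(lax)\leq w(x)-m/2.$$
Put $\kappa(v)=e(vs)-1$ and
$$\phi(x)=-K^{-1/2}\operatorname{Im}\sum_{b\in U}\kappa(b)e(bx).$$

Let $\epsilon=K^{-1}\log^2K$ and $\eta=K^{-4/3}$.
Form a set $\mathcal I$ by including each element of $U$ independently with probability $\eta$, independently of $j_\epsilon$.
Write $r=r^+-r^-$ with $w(r^+)+w(r^-)\leq\|r\|$, and put
$$j_0=j_\epsilon+r^-\sum_{u\in\mathcal I}u,\qquad y=dj_0,\qquad p_u^*=\tfrac12+K^{-1/12}\phi(y/u).$$
Let $p_u$ be the point of $[0,1]$ nearest to $p_u^*$.
We obtain $j$ from $j_0$ by adding $ru$ with probability $p_u$, independently for each $u\in\mathcal I$.
Such an addition replaces the summand $r^-u$ by $r^+u$, so
\begin{equation}\label{Cost}
\E w(j)\leq\epsilon m+\eta m\|r\|=O(mK^{-1}\log^2K).
\end{equation}

Call a quantity {\it negligible} if it is $O(K^{-n})$ for every fixed $n$.
By \eqref{Poisson}, for any given $\mathcal I$, the mean $\E e(vy)$ is negligible whenever $\|dv\|\geq K/4$.
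The absolute values of the coefficients of $\phi$ have sum $O(K^{1/2})$, and their squares have sum $O(1)$.
By Lemma \ref{Scale}, each fixed moment of $\phi(y/u)$ thus differs negligibly from that of $\phi$ at a uniformly random argument.
The latter is $O(1)$ by Rudin's inequality \cite{Rudin}, since $\{1,2,\ldots,2^{m-2}\}$ has distinct subset sums.
So $\E|p_u-p_u^*|^2$ is negligible, and we may use $p_u^*$ for $p_u$ in the terms of orders one and two below.

Given $y$ and $\mathcal I$, the mean of $G(dj)$ is
$$\sum_{a,l}c_le(lay)\prod_{u\in\mathcal I}\bigl(1+p_u\kappa(lau)\bigr).$$
We expand the product through order two and average, using the bound $\sum_{u\in U}|\kappa(lu)|=O(K\log K)$ from \eqref{Norms}.
Every factor has modulus at most $1$, so the remainder is at most the third elementary symmetric function of the numbers $|\kappa(lau)|$, $u\in\mathcal I$.
Its total contribution is $O(m\eta^3K^3\log^4K)=O(mK^{-1}\log^4K)$.
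The terms of order zero contribute $O(m/K)$, by Lemma \ref{Scale}.

For order two, note that $p_u^*p_{u'}^*$ is a combination of characters $e(vy)$ with $\|v\|\leq2$, and the coefficients with $v\neq0$ are $O(K^{-1/2})$.
Given $a$ and $l\neq0$, Lemma \ref{Scale} shows that at most one of these $v$ has $\|d(la+v)\|<K/4$, and that it is not $0$.
So $\E[p_u^*p_{u'}^*e(lay)]=O(K^{-1/2})$ for any given $\mathcal I$.
These terms therefore contribute $O(m\eta^2K^{3/2}\log^3K)=O(m/K)$.

The term of order one belonging to $u$ is $p_u(G(x+s)-G(x))$, where $x=y/u$.
For given $\mathcal I$, its mean differs negligibly from
\begin{equation}\label{First}
-K^{-7/12}\operatorname{Im}\sum_{l\neq0}\ \sum_{a,g\in U}c_l\kappa(ga)\kappa(la)\,\E e((l+g)ax).
\end{equation}
Let $\mathcal L$ be the set of $l$ for which some $g=g_l\in U$ has $\|d(l+g)\|<K/4$.
Only these pairs $(l,g_l)$ matter.
By Lemma \ref{Scale}, $l$ and $g_l$ determine each other.
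If $l=-2^i$, then $g_l=2^i$ and the expectation is $1$.
By \eqref{Norms}, these $l$ together contribute at least $(2/\pi+o(1))K^{5/12}$.

Any other $l\in\mathcal L$ contributes $O(K^{5/12}/|l|)$, and by Lemma \ref{Scale} the least such $|l|$ tends to infinity.
If $l_1+l_2=l_3+l_4$ in $\mathcal L$, the same lemma gives $g_{l_1}+g_{l_2}=g_{l_3}+g_{l_4}$, and hence $\{l_1,l_2\}=\{l_3,l_4\}$.
So $\mathcal L$ has $O(\sqrt X)$ elements in $[-X,X]$, and these other $l$ contribute $o(K^{5/12})$ in all.
Thus \eqref{First} exceeds $K^{5/12}/2$ for large $m$.

Since $\E|\mathcal I|=\eta m$, we conclude that
$$\E w(dj)-m/2\geq\E G(dj)\geq\tfrac12mK^{-11/12}-O(mK^{-1}\log^4K).$$
With \eqref{Cost}, this contradicts \eqref{Weight}, and Theorem \ref{Short} is proved.

\section{Proof of Theorem \ref{Quadratic}}\label{SecQuad}

The union of the fields $\Q(2^{1/k})$ is countable.
If Theorem \ref{Quadratic} failed, we could enumerate this union and choose a sequence of pairs $(m,d)$, with $m\to\infty$, whose $n$th term is equivalent neither to any $(2^a+1)/(2^b+1)$ nor to the reduction of any of the first $n$ numbers.
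So it suffices to show that every sequence with $m\to\infty$ has a subsequence on which $d$ is equivalent either to the reduction of one fixed number or to $(1+\sigma)/(1+\rho)$ with $\sigma,\rho\in U$.
We pass to subsequences freely, and we identify sequences that agree for large $m$.

By Theorem \ref{Short}, we have $dr=s$, where $r$ and $s$ are fixed signed sums of sequences with values in $U$.
Let $\Gamma$ be the group generated by $2$ and these sequences.
We may assume that each element of $\Gamma$ other than $1$ takes the value $1$ for only finitely many $m$.
As $U$ has prime order, $\Gamma$ is torsion-free, so it has a basis $\tau,t_1,\ldots,t_p$ with $\tau^k=2$ for some $k\geq1$.
Put $\D=\Z[1/2]$ and
$$\B=\{\tau^it_1^{n_1}\cdots t_p^{n_p}\colon0\leq i<k,\ n_j\in\Z\}.$$
Let $\B_T$ be the subset on which $0\leq n_j<T$ for all $j$.
Distinct elements of $\B$ occupy digit positions whose distance tends to infinity, so $\B$ is linearly independent over $\D$.
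The ring generated by $\Gamma$ is therefore the Laurent polynomial ring
$$R=\Z[\tau^{\pm1}][t_1^{\pm1},\ldots,t_p^{\pm1}],\qquad\tau=2^{1/k}.$$
We view its elements both as polynomials and as residues modulo $N$.
For $a=\sum_{u\in\B}a_uu$ with $a_u\in\D$, we write $a\geq0$ if all $a_u\geq0$, and then we let $w(a)$ be the sum of the binary weights of the $a_u$.
The positions $2^iu$, $i\in\Z$, form the {\it row} of $u$.

Let $\delta=s/r$ in the fraction field of $R$.
Since $r$ need not be a unit modulo $N$, we must distinguish $\delta$ from $d$.
We may assume that for every $a\in R$, each of $\|da\|$ and $\|d^{-1}a\|$ either is bounded or tends to infinity.
Define ideals
$$I=\{a\in R\colon\|da\|\text{ is bounded}\},\qquad J=\{a\in R\colon\delta a\in R\}.$$
Everything proved below applies equally to $d^{-1}$ and $\delta^{-1}$.

\begin{lemma}\label{Ideals}
We have $I=\{a\in J\colon da=\delta a\}$ and $\gcd(r,N)=2^{o(m)}$.
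\end{lemma}
\begin{proof}
Let $a\in I$.
Every subsequence has a further subsequence on which $da$ lies in the ring $R'$ built from a larger group.
Now $R'$ is a free $R$-module with a basis containing $1$, and $r\cdot da=sa\in R$.
So $da$ lies in $R$ and equals $\delta a$.
The reverse inclusion is clear.

By Dirichlet's approximation theorem, there is $\theta\in U$ of which $\tau,t_1,\ldots,t_p$ are all powers with exponents $o(m)$.
Then $\theta^n=2$ with $0<n=o(m)$, after inverting $\theta$ if necessary.
Up to a unit, $r$ is the value at $\theta$ of an integer polynomial of degree $o(m)$ whose coefficients have bounded absolute sum.
Its resultant with $X^n-2$ is a multiple of $\gcd(r,N)$ of size at most $2^{o(m)}$.
This resultant is nonzero, as $X^n-2$ is irreducible and $r\neq0$.
\end{proof}

We draw two consequences from \eqref{Weight}.
The first comes from filling $U$ with long periodic patterns.
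For $z\in\Q^*$, let $\beta(z)+1/2$ be the density of ones in the $2$-adic expansion of $z$.
Thus $\beta(z)=-\frac12\operatorname{sgn}z$ for $z\in\D$.
Otherwise $\beta(z)$ depends only on $z$ modulo $\D$, and for $z$ with odd denominator it is the mean of $1/2-\{2^iz\}$ over $i\geq0$.
In all cases $\beta(2z)=\beta(z)=-\beta(-z)$.

\begin{lemma}\label{Global}
The following hold, with implied constants independent of the additive maps $\lambda$, $\psi$, and $\eta$.
\begin{enumerate}[(a)]
\item If $\lambda\colon R+\delta R\to\Q$ has no zero on $\B_T\cup\delta\B_T$, then
$$\Bigl|\avg_{u\in\B_T}\bigl(\beta(\lambda(\delta u))-\beta(\lambda(u))\bigr)\Bigr|\leq\tfrac12+O(1/T).$$
\item Suppose that $\psi\colon R/J\to\Q/\D$ and $\eta\colon R/J\to\Q$ have no common zero on $\B_T$.
Put $\beta_u=\beta(\psi(u))$ if $\psi(u)\neq0$, and $\beta_u=-\frac12\operatorname{sgn}\eta(u)$ otherwise.
Then $\avg_{u\in\B_T}\beta_u=O(1/T)$.
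\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $\lambda$ linearly to the fraction field, and multiply it by a large power of $2$.
Consider the box $\{2^iu^{-1}\colon0\leq i<L,\ u\in\B_T\}$ in $\Gamma$.
The kernel of $\Gamma\to U$ is a lattice whose Voronoi cell contains a ball of radius tending to infinity.
So disjoint translates of the box cover all but $o(m)$ elements of $U$.
In each translate, write the $i$th digit of $\lambda(u/r)$ at position $2^iu^{-1}$, and write zeros outside the translates.
This defines $z\in\Z/N\Z$.

Now $rz$ is a signed sum of a bounded number of shifts of $z$, so the carries in computing it are bounded.
Exclude the proportion $O(1/T)$ of $u\in\B_T$ near the boundary.
For the other $u$, the digits of $rz$ at the positions $2^iu^{-1}$ of a translate agree, apart from $O(1)$ at each end, with those of $\lambda(u)$ plus a bounded integer.
By our scaling, that integer does not affect $\beta$.
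The same holds for $sz=d\cdot rz$ and $\lambda(\delta u)$.
Apply \eqref{Weight} to $j=rz$, let $m\to\infty$, and then let $L\to\infty$.

(b) Regard $\psi$ and $\eta$ as maps on $(R+\delta R)/R\cong R/J$.
The $\D$-module spanned by $\B_T\cup\delta\B_T$ is free, so on it $\psi$ lifts to a rational-valued map $\lambda$.
Add a $\D$-valued map to make $\lambda$ positive on $\B_T$, and then add a large $\D$-valued positive multiple of $\eta$.
Now $\beta(\lambda(u))=-1/2$ and $\beta(\lambda(\delta u))=\beta_u$, so (a) gives the upper bound.
Negating $\psi$ and $\eta$ gives the lower bound.
\end{proof}

The second consequence is local.
Let $Y=\Hom(R/I,\R/\Z)$, with its Haar probability measure.
The {\it digit} of $y\in Y$ at $\gamma\in\Gamma$ is $0$ if $y((2\gamma)^{-1})\in[0,1/2)$, and $1$ otherwise.
(Applied to the map $a\mapsto ax/N$, this rule gives the usual digits of a residue $x$.)
Let $y_u$ be the two-sided sequence of digits in the row of $u$; it encodes the restriction of $y$ to $\D u^{-1}$.

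Suppose that $I\cap\Z=0$, and let $\Delta$ be the group of $\gamma\in\Gamma$ that equal a rational number in $(R/I)\otimes\Q$.
By duality, each $y_u$ is a sequence of fair coin tosses, and $y_u$ and $y_{u'}$ are independent unless $u/u'\in\Delta$.
For $c\in\D$, let $\Psi_c(y_u)$ be the change in the number of ones when $c$ is added to $y_u$ with carries.
It has mean zero, as one sees directly for $c=\pm2^i$ and in general by telescoping.
If $c<0$, it is unbounded above.
If $c>0$, it is unbounded below and at most $w(c)$, with equality when enough digits around the origin vanish.

\begin{lemma}\label{Local}
Suppose that $I\cap\Z=0$. Let $P\in J$ with $P\geq0$, and let $S=\delta P$. Then
$$\sum_{u\in\B}\Psi_{S_u}(y_u)\leq w(P)\qquad\text{for almost all $y\in Y$.}$$
The same holds if the sum is restricted to one coset of $\Delta$.
In particular, if $S_uu$ is the only nonzero term of $S$ in its coset, then $S_u>0$ and $w(S_u)\leq w(P)$.
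\end{lemma}
\begin{proof}
Suppose that the first inequality fails.
Then there are a finite set $\Omega\subset\Gamma$, consisting of one interval in each row of $S$, and a pattern of digits on $\Omega$ of positive probability, with the following properties.
Adding $S$ to the pattern gains more than $w(P)$ ones, changes nothing outside $\Omega$, and leaves untouched some pair of adjacent unequal digits in each interval.

Let $\epsilon\to0$ so slowly that $\epsilon\|da\|\to\infty$ for each $a\in R\setminus I$, and put $x=dj_\epsilon$.
By \eqref{Poisson}, the random map $a\mapsto ax/N$ converges in distribution to Haar measure on $Y$.
The distribution of $x$ is invariant under $U$.
Hence $\E w(x)=m/2+o(m)$, and the longest run of equal digits in $x$ has mean length $o(m)$.
Moreover, the pattern occurs on $v\Omega$ for a proportion of $v\in U$ whose mean is bounded away from $0$.
Choose greedily at least a fraction $|\Omega|^{-2}$ of these $v$ with the sets $v\Omega$ disjoint, and let $z$ be their sum.
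For some constant $c>0$ and all large $m$,
$$\E\bigl(w(x+Sz)-w(j_\epsilon+Pz)\bigr)\geq m/2+cm.$$

The untouched pairs ensure that the longest run of $x+Sz$ exceeds that of $x$ by at most $O(1)$.
Let $h=\gcd(r,N)$, and add an integer in $[0,h)$ to $z$ to make it a multiple of $h$.
By Lemma \ref{Ideals} and the bound on runs, this lowers the displayed mean by at most $o(m)$.
But now $z$ is a multiple of $r$ in $\Z/N\Z$, so $x+Sz=d(j_\epsilon+Pz)$, and \eqref{Weight} is contradicted.

The remaining assertions follow on taking the conditional mean given one row $y_u$.
For this we may work on the identity component of $Y$, the dual of $R/I$ modulo torsion, because a strict violation at a typical point there persists on an open subset of $Y$.
On that component the rows of the coset of $u$ are jointly independent of any single row outside it, so we can condition on all of them at once.
\end{proof}

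Write $\delta=f/g$ in lowest terms in the unique factorization domain $R\otimes\Q$.
Then $J\otimes\Q$ is generated by $g$.

\begin{lemma}\label{Denominator}
If $g$ is not a unit, then $I=J$, and $\Delta=\langle2,\rho\rangle$ for some $\rho\notin\langle\tau\rangle$ with $1+\rho\in J$.
\end{lemma}
\begin{proof}
Note that $I\cap\Z=0$.
There is a nonzero $P\geq0$ in $J$, since otherwise linear programming duality would give, for each $T$, a map $\eta\colon R/J\to\Q$ positive on $\B_T$, contrary to Lemma \ref{Global}(b).
We may take the coefficient of $1$ in $P$ to be at least $1$.

Suppose that $\Delta=\langle2\rangle$.
Then by Lemma \ref{Local}, multiplication by $\delta$ preserves nonnegativity on $J$.
For $a\in J$, put $|a|=\sum|a_u|u$.
We have $|a|P\pm a\geq0$, and so $|a|\delta P\pm\delta a\geq0$.
Thus the coefficient of $1$ in $\delta a$ is a linear function of a fixed finite set of coefficients of $a$.
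So it equals the coefficient of $1$ in $\delta'a$, for a fixed $\delta'\in R\otimes\Q$.
Applying this to the translates of $a$ gives $\delta=\delta'$, which is impossible.
Hence $\Delta\neq\langle2\rangle$.

Let $\Delta_0\supseteq\Delta$ be the group of $\gamma$ congruent to a rational number modulo $g$.
If $\gamma\in\Delta_0\setminus\langle2\rangle$, then $g$ divides a nonzero binomial $\gamma-c$.
So the exponent vector of $\gamma$ in the $t_j$ is nonzero, and the Newton polytope of $g$ is a segment parallel to it.
After a change of basis, we thus have $\Delta_0=\langle2,\rho\rangle$ with $\rho=\tau^it_1^b$ and $b>0$, and we may take $g$ to involve only $t_1$.
Say $\rho\equiv c\pmod g$.

The group $\Gamma'=\langle2,\rho,t_2,\ldots,t_p\rangle$ has finite index in $\Gamma$.
Modulo $g$ it spans $\Q[t_2^{\pm1},\ldots,t_p^{\pm1}]$, which contains no other element of $\Gamma$.
Choose $\eta\colon R/J\to\Q$ with $\eta(\rho^nt_2^{n_2}\cdots t_p^{n_p})=c^n$.
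We claim that, for every $\psi$,
\begin{equation}\label{Restricted}
\avg_{u\in\B_T\cap\Gamma'}\beta_u=O(1/T).
\end{equation}
Indeed, there is $\eta'\colon R/J\to\Q$ that vanishes on $\Gamma'$ and takes nonzero integer values on $\B_T\setminus\Gamma'$.
Apply Lemma \ref{Global}(b) to $\psi+x\eta'/\ell$, where $\ell$ is a large prime, and average over $0<x<\ell$.
Each $u\notin\Gamma'$ contributes $O(1/\ell)$, so \eqref{Restricted} follows as $\ell\to\infty$.

Taking $\psi=0$ in \eqref{Restricted} shows that $c<0$.
Next let $n>1$ be odd and prime to the numerator and denominator of $c$, and let $H$ be the subgroup of $(\Z/n\Z)^*$ generated by $2$ and $c$.
Take $\psi=xC\eta/n$, where $C\equiv1\pmod n$ clears the denominators of $\eta$ on $\B_T\cap\Gamma'$, and let $T\to\infty$.
We get
$$\sum_{h\in H}(\{hx/n\}-1/2)=0\qquad\text{whenever $n\nmid x$.}$$
If $-1\notin H$, there is an odd Dirichlet character trivial on $H$.
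For the associated primitive character $\chi$, these equations give $B_{1,\chi}=0$, contradicting $L(1,\overline\chi)\neq0$.
So $-1\in H$ for every such $n$.
Chevalley's theorem \cite{Chevalley} says that, given a finitely generated subgroup of $\Q^*$, there is a modulus, prime to any prescribed integer, such that every element of the subgroup congruent to $1$ is a square in the subgroup.
Applied to $\langle-1,2,c\rangle$, it shows that $-1\in\langle2,c\rangle$ in $\Q^*$.
So after multiplying $\rho$ by a power of $2$, we have $c=-1$.

Now $\delta(1+\rho)\in R\otimes\Q$.
Suppose that it is not in $R$.
Then $J$ annihilates a nonzero element of $(R\otimes\Q)/R$.
This is a module of Laurent polynomials over a torsion $\Z[\tau^{\pm1}]$-module, so its associated primes have the form $\mathfrak lR$ with $\mathfrak l$ maximal in $\Z[\tau^{\pm1}]$.
Hence $J\subseteq\mathfrak lR$ for some $\mathfrak l$.
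Distinct elements of $\B\cap\Gamma'$ involve distinct monomials in the $t_j$.
So there is $\psi\colon R/\mathfrak lR\to\Q/\D$ that is nonzero at $u\in\B_T\cap\Gamma'$ exactly when $\eta(u)>0$.
Averaging the left side of \eqref{Restricted} over $\pm\psi$ gives $1/4+O(1/T)$, a contradiction.
Thus $1+\rho\in J$.

Finally, as $\Delta\neq\langle2\rangle$, the ideal $I$ contains $n(\rho^{2l}-1)$ for some positive integers $n$ and $l$.
This is a unit modulo $N$ for large prime $m$, and it annihilates $da-\delta a$ for each $a\in J$.
So $I=J$, and $\Delta=\Delta_0$.
\end{proof}

Let $\omega\colon\Gamma\to\Z$ be a homomorphism with $\omega(\tau)=0$.
We call $\omega(u)$ the {\it level} of a term $a_uu$.
The {\it width} of a nonzero element of $R\otimes\Q$ is the difference between its highest and lowest levels.
Widths add under multiplication.

\begin{lemma}\label{Numerator}
Suppose that the width of $g$ is positive and at least that of $f$.
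Then $d$ is equivalent to $(1+\sigma)/(1+\rho)$ for some $\sigma,\rho\in\Gamma$.
\end{lemma}
\begin{proof}
Take $\rho$ from Lemma \ref{Denominator}, inverted if necessary so that $\omega(\rho)>0$.
Put $S=\delta(1+\rho)=d(1+\rho)$.
It suffices to show that $S\geq0$ and $w(S)\leq2$.

First suppose that $f$ has smaller width than $g$.
Then $S$ has width less than $\omega(\rho)$, so its terms lie in distinct cosets of $\Delta$.
Lemma \ref{Local} gives $S\geq0$ and
\begin{equation}\label{Two}
\sum_u\Psi_{S_u}(y_u)\leq2,
\end{equation}
where the rows that occur are pairwise independent.
If $S$ has one term, we are done.
Otherwise fix a term $S_uu$, and consider the subgroup of $Y$ on which $y_u=0$.
There each of the other rows is still uniformly distributed.
So the sum of the other terms of \eqref{Two} is an integer of mean zero that is unbounded below.
It is therefore at least $1$ throughout a neighborhood in $Y$ of some point of the subgroup.
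That neighborhood contains a nonempty open set on which $\Psi_{S_u}(y_u)=w(S_u)$.
Hence $w(S_u)=1$, and it remains to exclude three or more terms.

Suppose that $S=\gamma_1+\gamma_2+\gamma_3$.
By pairwise independence, the triples $x_i=y((2\gamma_i)^{-1})$ fill either $(\R/\Z)^3$ or a subgroup $\sum n_ix_i=0$ with all $n_i\neq0$.
On the cube $(0,1/2)^3$, the real form $\sum n_ix_i$ ranges over an interval of length at least $3/2$, so it takes an integer value.
Thus all three digits vanish on a nonempty open subset of $Y$, contrary to \eqref{Two}.

Suppose that $S$ has at least four terms, and choose a finite quotient of $\Gamma/\Delta$ in which four of them stay distinct.
A $4$-uniform hypergraph with $n$ vertices and $n'$ edges has a set of at most $(5n+4n')/21$ vertices meeting every edge \cite{TY}.
So some subset $Z$ of the quotient, of density at most $3/7$, meets every translate of our four elements.
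Define $\lambda_0\colon R\to\D$ on $\B$ by $\lambda_0(u)=C$ if $u$ maps into $Z$, and $\lambda_0(u)=-1$ otherwise, where $C$ is a large integer.
Put $\lambda(a)=\lambda_0((1+\rho)a)$.
Then $\lambda(\delta u)=\lambda_0(Su)$ is always positive, while $\lambda(u)$ is negative on a set of density at least $4/7$.
This contradicts Lemma \ref{Global}(a).

Now suppose that $f$ and $g$ have equal widths.
Then $S$ has width $\omega(\rho)$, so a coset of $\Delta$ contains either at most one term of $S$ or two terms $c_0u+c_1\rho u$.
If $c_0<0$ in the latter case, use Lemma \ref{Local} with $P=(1+\rho)(1+C\rho)$, where $C>0$ and $c_1+Cc_0<0$.
The rows at $u$ and $\rho u$ are complementary.
So, with a bar denoting complementation,
$$\Psi_{c_0}(y_u)+\Psi_{c_1+Cc_0}(\overline{y_u})+\Psi_{Cc_1}(y_u)$$
is bounded above.
But when $y_u$ has a long run of zeros around the origin, the first term is large and the others are bounded below.
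Hence $c_0>0$, and similarly $c_1>0$ by using $(1+\rho)(C+\rho)$.
Thus $S\geq0$.

The same argument for $d^{-1}$ gives $\rho'$ with $\omega(\rho')>0$ and $S'=\delta^{-1}(1+\rho')\geq0$.
There is no cancellation in the product
$$SS'=1+\rho+\rho'+\rho\rho'.$$
So the parts of $S$ and $S'$ at their extreme levels are elements of $\Gamma$.
After multiplying $d$ by an element of $\Gamma$, the lowest parts are both $1$.
The highest parts $\gamma$ and $\gamma'$ then have levels $\omega(\rho)$ and $\omega(\rho')$, and $\gamma\gamma'=\rho\rho'$.
If these levels are equal, then $SS'$ has no term at a level strictly between $0$ and $\omega(\rho)$, so $S=1+\gamma$.
If they differ, then $\rho-\gamma\geq0$ and $\rho'-\gamma'\geq0$.
This forces $\gamma=\rho$ and $\gamma'=\rho'$, and again $S=1+\gamma$.
\end{proof}

We can now finish the proof of Theorem \ref{Quadratic}.
If $f$ or $g$ is not a unit, Lemma \ref{Numerator} applies to $d$ or $d^{-1}$ for a suitable $\omega$.
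Otherwise, after multiplying $d$ by an element of $\Gamma$, we have $\delta\in\Q(\tau)$.
If $I$, or the corresponding ideal for $d^{-1}$, contains a nonzero integer, then $d$ is the reduction of $\delta$.
We suppose that neither does, and derive a contradiction.

The field $\Q(\tau)$ now embeds in $(R/I)\otimes\Q$, so $1,\tau,\ldots,\tau^{k-1}$ lie in distinct cosets of $\Delta$.
By Lemma \ref{Local}, each nonzero coefficient $c$ of $\delta$ is positive and satisfies $w(cz)\leq w(z)$ for all positive integers $z\in J$.
Taking $z=2^L+O(1)$ with $L\to\infty$ shows that $c\in\D$.
The same holds for $\delta^{-1}$, and so $\delta\in\Gamma$.
We may thus assume that $\delta=1$.

The additive order $h$ of $d-1$ then satisfies $1<h\leq2^{o(m)}$, by Lemma \ref{Ideals}.
With $c$ running over representatives of $F^*$ modulo $h$th powers,
$$W(a)=\frac1h\sum_c\sum_{x\in F}(-1)^{\Tr((c^d+ac)x^h)}.$$
By the bound for Gauss sums, this is $q/h+O(h\sqrt q)$ at the $h$ points $a=c^{d-1}$, and $O(h\sqrt q)$ elsewhere.
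So $A\sim q/h$ is taken exactly $h$ times, and $B=O(h\sqrt q)$.
Then $q^2-Bq=P_2-BP_1=hA(A-B)\sim q^2/h$, which is false.
This proves Theorem \ref{Quadratic}.

\section{Proof of Theorem \ref{Main}}\label{SecMain}

The equations attached to $(2^a+1)/(2^b+1)$ can have degree too large for the usual estimates of Weil type.
We lower the degree by raising the dimension.
Fix $k$ and $n$, and consider the sequences $(x_i)_{i\in\Z}$ in $\overline{\GF(2)}^{\,n}$ with $x_{i+k}=x_i^2$, where powers of vectors are taken coordinatewise.
They form an affine space of dimension $nk$, on which the shift $T$ is a bijective morphism and $T^k$ is the Frobenius map.
Let $m>k$ be prime, and let $\theta\in U$ satisfy $\theta^k=2$.
The fixed points of $T^m$ are the sequences $(x^{\theta^i})_i$ with $x\in F^n$.

\begin{proposition}\label{Count}
Let $X$ be a locally closed set of such sequences, of dimension $D$, with $T(X)=X$.
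Let $b(X)$ be the sum of its compactly supported $\ell$-adic Betti numbers.
Suppose that $T^m$ preserves exactly $c>0$ irreducible components of dimension $D$.
Then $k\mid D$, and the number of fixed points of $T^m$ in $X$ differs from $cq^{D/k}$ by at most $b(X)q^{D/k-1/2}$.
\end{proposition}
\begin{proof}
For an endomorphism of a proper scheme over $\GF(2)$, the composite with Frobenius has as many fixed points as its Lefschetz number.
This is the case of \cite[Theorem 2.3.2]{Varshavsky} in which the second projection is the identity.
Apply it to the closure and the boundary of $X$ in $(\mathbb P^n)^k$.
For every $j\geq k$, the number of fixed points of $T^j$ in $X$ is then $\sum_\lambda n_\lambda\lambda^j$, where $n_\lambda$ is the alternating sum of the multiplicities of $\lambda$ as an eigenvalue of $T$ on the spaces $H^i_c(X)$.

By Deligne \cite{Deligne}, applied to $T^k$, each eigenvalue on $H^i_c$ is algebraic, and all its conjugates have modulus $2^{\nu/2k}$ for one integer $\nu\leq i$.
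Let $t_\nu(j)$ be the part of the sum belonging to $\nu$.
Because the counts are rational, $n_\lambda$ is Galois invariant, and so $t_\nu(j)\in\Q$ for all $j\in\Z$.
Complex conjugation now gives
$$t_\nu(m)=2^{\nu m/k}\,t_\nu(-m).$$
Hence $t_\nu(m)=0$ unless $k\mid\nu$.
On a preserved component of dimension $D$, the degree of $T^m$ is an integer whose $k$th power is $q^D$.
So $k\mid D$ and $t_{2D}(m)=cq^{D/k}$.
All other nonzero terms have $\nu\leq2D-k$.
\end{proof}

The component that we need will come from a curve.

\begin{lemma}\label{Curve}
Let $\xi=2^e$ and $\zeta=2^f$, where $e>f>0$ and $e\neq3f$.
Let $Z\subset\mathbb P^3$ be the curve $x\cdot x^\xi=x\cdot x^\zeta=0$ over $\overline{\GF(2)}$.
Then exactly one irreducible component of $Z$ is not a line.
It contains a point $P$ over $\GF(\xi\zeta)$ that lies on no line of $Z$ and satisfies $P^\xi\neq P^\zeta$.
\end{lemma}
\begin{proof}
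Write $H_\zeta$ for the smooth surface $x\cdot x^\zeta=0$.
Put $Q=2^{\gcd(e,f)}$ and
$$E=\GF(\zeta^2)\cap\GF(\xi/\zeta)=\GF(\xi\zeta)\cap\GF(\xi/\zeta),$$
so that $E$ is $\GF(Q)$ or $\GF(Q^2)$.
A line $L$ lies on $H_\zeta$ exactly when $L^\zeta=L^\perp$.
Hence the lines of $Z$ are the lines of $H_\zeta$ defined over $E$.

If $E=\GF(Q)$, the $E$-points of $H_\zeta$ lie in the plane $\sum x_j=0$.
This plane meets $H_\zeta$ in lines through $(1,1,1,1)$, and so $Z$ has at most $Q+1$ lines.
If $E=\GF(Q^2)$, then $\xi$ and $\zeta$ are odd powers of $Q$, with $\xi\geq\max(Q^5,Q^2\zeta)$.
In this case the lines of $Z$ are the $(Q+1)(Q^3+1)$ lines of the Hermitian surface $H_Q$, and by B\'ezout's theorem their union is $H_Q\cap H_{Q^3}$.
In either case $Z$ has fewer than $\xi\zeta$ lines, and they cover its $E$-points.

Over $\GF(\xi\zeta)$ the two equations of $Z$ are equivalent.
Splitting the four variables into two pairs and using the Cauchy--Schwarz inequality, we find at least $(\xi\zeta)^3$ affine solutions.
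So some point $P$ over this field lies on no line.
It is not an $E$-point, and thus $P^\xi\neq P^\zeta$.

We next examine a singular point $O$ of $Z$.
The two tangent planes agree there, so we may take the coordinates of $O$ in $\GF(\xi/\zeta)$.
Put $\ell(x)=O^\zeta\cdot x$ and $n(x)=O^{1/\zeta}\cdot x$, with $x$ in a complement to $O$.
At $O+x$ the equations are
$$\ell+n^\zeta+x\cdot x^\zeta=0,\qquad\ell+n^\xi+x\cdot x^\xi=0.$$
The projection $x'$ of $x$ to the plane $\ell=0$ gives local coordinates on $H_\zeta$.
There $\ell$ vanishes to order at least $\zeta$, so $Z$ has the local equation
$$n^\zeta+x'\cdot x'^\zeta+(\text{terms of order at least }\zeta+2)=0.$$
If $O$ is an $E$-point, then $n$ is proportional to $\ell$.
The leading form is then a nondegenerate binary Hermitian form, so $O$ is an ordinary $(\zeta+1)$-fold point.

Otherwise $n$ and $\ell$ are independent, and we write $x'=nu+zv$ with $n(u)=1$ and $n(v)=0$.
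If $v\cdot v^\zeta\neq0$, the Newton polygon joins $n^\zeta$ to $z^{\zeta+1}$, so $Z$ has a single reduced branch.
If $v\cdot v^\zeta=0$, the line $\ell=n=0$ lies on $Z$, and the local equation is divisible by $n$.
Here $u\cdot v^\zeta\neq0$, since otherwise $v^\zeta$ would be proportional to $O^\zeta$.
The Newton polygon of the quotient thus joins $n^{\zeta-1}$ to $z^\zeta$, so there is a single reduced branch besides the line.
In particular, $Z$ is reduced.

Suppose that two components are not lines.
One of them, say $C$, has degree $c\leq(\xi+1)(\zeta+1)/2$.
The Hodge index theorem on $H_\zeta$ gives
$$C\cdot(Z-C)\geq c(\xi+1)-c^2/(\zeta+1)\geq c(\xi+1)/2.$$
Choose a surface $H'$, of degree $h$, that contains the lines of $Z$ but not $C$.
We take the plane $\sum x_j=0$ if $E=\GF(Q)$, and one of $H_Q$ and $H_{Q^3}$ otherwise.
At each $E$-point, $H'$ cuts $H_\zeta$ with multiplicity at least $\min(h,\zeta)$; in the second case this follows from the expansion above, as $\ell$ has order $\zeta+1$.
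At such a point, the local intersection number of $C$ with $Z-C$ is at most $\zeta$ times the multiplicity of $C$.
At any other point, the only component that $C$ can meet is a single line, which lies in $H'$.
Comparing with $C\cdot H'=ch$, we get $C\cdot(Z-C)\leq c\max(h,\zeta)$.
In both cases $\max(h,\zeta)\leq\xi/2$, a contradiction.
\end{proof}

\begin{lemma}\label{Model}
Let $\Gamma=\langle2,\sigma,\rho\rangle$ be a group of sequences as in Section \ref{SecQuad}, of rank at least $2$, with $\sigma,\rho\neq1$.
After inverting $\sigma$ or $\rho$ or both if necessary, there are positive integers $k,a,b=o(m)$ and $\theta\in U$ with
$$\theta^k=2,\qquad\theta^a=\sigma,\qquad\theta^b=\rho,\qquad\gcd(k,a+b)=1.$$
\end{lemma}
\begin{proof}
Take a nonzero $\omega\in\Hom(\Gamma,\R)$ with $\omega(2)=0$.
Perturb it slightly so that it is positive on $2$ and nonzero on $\sigma$ and $\rho$, and invert these as needed to make all three values positive.
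Then $\omega(\sigma\rho)>0$, so $2$ and $\sigma\rho$ are independent in $\Gamma$.

Let $\Lambda$ consist of the $v\in\Hom(\Gamma,\Z)$ that map the kernel of $\Gamma\to U$ into $m\Z$.
Then $\Lambda/m$ is the dual of that kernel, so it has covolume $1/m$ and a basis of vectors of length $o(1)$.
For any fixed $\epsilon\in(0,1)$, the number of $v\in\Lambda$ with $0<v(2),v(\sigma),v(\rho)<\epsilon m$ is therefore asymptotic to a positive multiple of $m$.
These $v$ are equidistributed modulo each fixed integer.
It suffices to find one with $v(2)$ and $v(\sigma\rho)$ coprime.

A fixed prime $\ell$ divides both with limiting frequency at most $1/\ell$, since $\Gamma/\langle2,\sigma\rho\rangle$ is cyclic and $\Gamma$ has rank at least $2$.
For all but finitely many $\ell$, the frequency is $\ell^{-2}$.
So the limiting proportion with no common prime factor up to $L$ is bounded below independently of $L$.
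The pair $(v(2),v(\sigma\rho))$ determines $v$, and it lies in a planar lattice of determinant $m$ whose shortest vector has length tending to infinity.
Only $o(m)$ of our pairs lie on the line of that vector.
Of the rest, $O(m/\ell^2)$ are divisible by a given prime $\ell$, because they then lie in $\ell$ times the lattice.
Summing over $\ell>L$, with $L$ large, completes the proof.
\end{proof}

We turn to Theorem \ref{Main}.
By Theorem \ref{Quadratic} and the reduction that opens Section \ref{SecQuad}, we need only consider a sequence of three-valued decimations $d=(1+\sigma)/(1+\rho)$, none equivalent to a Gold or Kasami decimation.
If $\langle2,\sigma,\rho\rangle$ has rank $1$, then $d$ is the reduction of a fixed number.
So we assume that the rank is at least $2$, and seek a contradiction.
Take $k,a,b$ from Lemma \ref{Model}.
As $d$ is not trivial or of Kasami type, $a/b\notin\{1,3,1/3\}$.

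First we show that $d$ is almost bent.
Each $W(c)$ is the character sum of the quadratic form $\Tr(x^{1+\sigma}+cx^{1+\rho})$, so it is $0$ or $\pm2^i\sqrt{2q}$ with $i\geq0$.
For $c=1$, the radical is the kernel of the composite of $x\mapsto x+x^{\sigma\rho}$ and $x\mapsto x+x^{\sigma/\rho}$.
This is $\GF(2)$, on which the form vanishes, so $|W(1)|=\sqrt{2q}$.
Let the other nonzero value have modulus $2^i\sqrt{2q}$.
If $i>0$, Proposition \ref{Moments}(d) makes each $V_u$ with $u\neq1$ a multiple of $2(2^i+1)$.
This exceeds $-AB/q=2^{i+1}$, contrary to Proposition \ref{Moments}(c).
So $i=0$ and $P_4=2q^3$.
By orthogonality of characters, the system
\begin{equation}\label{System}
x\cdot x^\sigma=x\cdot x^\rho=0,\qquad x\in F^4,
\end{equation}
has exactly $(q^4+(q-1)P_4)/q^2=3q^2-2q$ solutions.

Now take $n=4$, and let $X$ be the set of sequences such that, for every $i$,
$$x_i\cdot x_{i+a}=x_i\cdot x_{i+b}=0,\qquad\text{$x_{i+a}$ and $x_{i+b}$ are linearly independent.}$$
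Distinct fixed points of $T^m$ in $X$ give distinct solutions of \eqref{System}.
In the coordinates $x_0,\ldots,x_{k-1}$, the vector $x_j$ has zero differential for $j\geq k$.
So the Jacobian matrix of the $2k$ equations with $0\leq i<k$ is block triangular, with diagonal blocks $(x_{i+a},x_{i+b})$ of rank $2$.
Thus $X$ is smooth of pure dimension $2k$, and its irreducible components are disjoint.
Requiring all $x_i$ to lie in $\{(y,y,z,z)\}$, or in one of its two other images under permutations of the coordinates, gives three components preserved by $T$.

We find a fourth.
Put $D=a+b$, choose $0<e<D$ with $ke\equiv a\pmod D$, and put $f=D-e$.
Since $\gcd(e,D)=\gcd(a,D)$, we have $e/f\notin\{1,3,1/3\}$.
Let $C$ and $P$ be the component and the point given by Lemma \ref{Curve}, with $e$ and $f$ exchanged if necessary.
Being unique, $C$ is defined over $\GF(2)$.
Write each integer as $i=k\mu(i)+Dj$ with $0\leq j<k$.
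We have $a=ke-Dj_0$ with $0\leq j_0<k$, from which
$$\mu(i+k)-\mu(i)=1,\quad\mu(i+a)-\mu(i)\in\{e,-f\},\quad\mu(i+b)-\mu(i)\in\{-e,f\}.$$
So the Zariski continuous map $\iota(x)=(x^{2^{\mu(i)}})_i$ sends an open subset of the affine cone over $C$ into $X$.
That subset contains $P$, represented in $\GF(2^D)^4$, and all its conjugates.
Its image is irreducible, and so lies in one component of $X$.
Since $k\mu(i)\equiv i\pmod D$, the shift of $\iota(P)$ is the image of a conjugate of $P$.
Hence $T$ preserves this component.
It differs from the first three, as $P$ lies on no line of the curve.

A closed subset of $\mathbb A^n$ defined by equations of degree at most $h$ has $b\leq3(24h+12)^n$, by Wan and Zhang \cite[Section 1.1]{WZ}.
Divide $X$ into $6^k$ pieces according to the first nonzero minor of each pair $(x_{i+a},x_{i+b})$.
On adjoining the inverses of these minors, each piece becomes a closed subset of $\mathbb A^{5k}$ defined in degree $O(2^{D/k})$.
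Therefore $b(X)\leq2^{O(k+D)}=q^{o(1)}$.
By Proposition \ref{Count}, the system \eqref{System} has at least $4q^2-q^{3/2+o(1)}$ solutions.
This contradiction proves Theorem \ref{Main}.

\section{Proof of Theorem \ref{Values}}

Two short lemmas reduce the problem to the moment identities.

\begin{lemma}\label{Growth}
Fix $k$ and a locally closed set $X$ with $T(X)=X$.
Every sequence of primes $m\to\infty$ has a subsequence on which the number of fixed points of $T^m$ in $X$ is zero or asymptotic to $cq^\nu$, for some integers $c>0$ and $\nu\geq0$.
\end{lemma}
\begin{proof}
We may assume that the number $c$ in Proposition \ref{Count} is constant.
If $c>0$, that proposition applies.
If $c=0$, every fixed point lies on a component of smaller dimension or on two distinct components.
Such points form a $T$-invariant set of smaller dimension, and we use induction.
\end{proof}

\begin{lemma}\label{Magnitude}
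For large $m$, we have $|W(a)|\leq q/\sqrt m$ for all $a$.
\end{lemma}
\begin{proof}
Since $W(a^2)=W(a)$, a value taken at some $a\neq1$ is taken at least $m$ times, and it obeys the bound because $P_2=q^2$.
Suppose that a nonzero value $x$ is taken only at $a=1$, and let $y$ be the other nonzero value.
Then $x(x-y)=P_2-yP_1=q(q-y)$ and $x\neq q$, so $x=y-q$.
As $|y|\leq q/\sqrt m$, we get $P_3\leq x^3+q^3/\sqrt m<0$, contrary to Proposition \ref{Moments}(a).
\end{proof}

Suppose that Theorem \ref{Values} fails.
By Theorems \ref{Known} and \ref{Main}, it fails for infinitely many reductions $d$ of one number $(s_0+s_1\tau+\cdots+s_{k-1}\tau^{k-1})/r$, where $\tau=2^{1/k}$ and $r$ and the $s_l$ are integers.
Let $M_n$ be the number of solutions of $\sum z_j=\sum z_j^d=0$ in $(F^*)^n$.
Substituting $r$th powers for the $z_j$ shows that $M_n$ counts the fixed points of $T^m$ in a fixed set.
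This set consists of the sequences with nonzero coordinates for which every $x_i^r$ and every coordinatewise product $\prod_lx_{i+l}^{s_l}$ has coordinate sum zero.
Direct counting gives
$$M_3=(q-1)(V_1-2),\qquad M_4+4M_3=q^2+(q-1)\sum_uV_u^2+O(q).$$
By Lemma \ref{Magnitude}, $\sum_uV_u^2=P_4/q^2\leq q^2/m$.
Thus $M_3=o(q^2)$ and $M_4=o(q^3)$.
Along a subsequence, Lemma \ref{Growth} improves these bounds to $O(q)$ and $O(q^2)$.

So $V_1=O(1)$ and $\sum_uV_u^2=O(q)$.
The Frobenius action shows that $V_1\equiv2\pmod m$, and hence $V_1=2$ for large $m$.
Proposition \ref{Moments}(c) gives $AB/q=O(1)$, and then part (b) gives $A+B=O(1)$.
But $2^{(m+1)/2}$ divides $A+B$ by Theorem \ref{KatzTheorem}, so $A=-B$ for large $m$.
Part (b) now reads $A^2=2q$.
Thus $d$ is almost bent after all, and Theorem \ref{Values} follows.

\end{document}
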